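\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bw}{\mathbf w}
\newcommand{\cR}{\mathcal R}
\newcommand{\La}{\Lambda}
\newcommand{\oB}{\overline B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Optimal constants for the repetitivity of Delone sets]
{Optimal constants for the repetitivity of Delone sets and the recurrence of multidimensional words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagarias and Pleasants proved that the repetitivity function of a Delone set $X$ which is not a crystal satisfies $M_X(T) \ge T/3$, and that the best constant is at most $1/2$. We show that it equals $1/2$, and we also find the best constant for aperiodic sets in every dimension. We then prove that $\limsup M_X(T)/T$ is at least $\sqrt 2$ for every non-crystal, and we construct aperiodic sets of large dimension which come arbitrarily close to this bound. Hence the value $(3+\sqrt 5)/2$, which Lagarias and Pleasants suggested might be optimal, is not optimal in large dimension. As an application, the least recurrence quotient of an aperiodic word on $\Z^n$ tends to $1+\sqrt 2$ as $n$ tends to infinity.
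\end{abstract}

\subjclass[2020]{52C23 (primary); 68R15, 11H31, 37B52 (secondary)}

\keywords{Delone set, repetitivity, recurrence function, random lattice, Toeplitz word}

\maketitle

\section{Introduction}

Let $n$ be a positive integer and equip $\R^n$ with a norm $\|\cdot\|$. We write $B(x,T)$ and $\oB(x,T)$ for the open and the closed ball of centre $x$ and radius $T$. The packing radius $r$ of a subset $X$ of $\R^n$ is half the infimum of the distances between distinct points of $X$. Its covering radius $R$ is the supremum of the distances from the points of $\R^n$ to $X$. If $r$ is positive and $R$ is finite, then $X$ is a {\it Delone set}. A vector $t$ with $X+t=X$ is a {\it period} of $X$. A Delone set is an {\it ideal crystal} if its periods span $\R^n$, and it is {\it aperiodic} if it has no non-zero period.

For $x,y$ in $X$ and $T>0$, we write $x \sim_T y$ when $X$ has the same patch of radius $T$ at $x$ and at $y$, that is, when
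$$
(X-x) \cap B(0,T) = (X-y) \cap B(0,T).
$$

\begin{definition}
The repetitivity function of a Delone set $X$ assigns to $T>0$ the least $M = M_X(T)$, possibly infinite, such that every closed ball of radius $M$ meets every class of the relation $\sim_T$.
\end{definition}

This function is non-decreasing and satisfies $M_X(T) \ge R$. It is bounded when $X$ is an ideal crystal. Let $\kappa(n)$ denote the packing-covering constant of Ryshkov, which is the infimum of $R/r$ over all Delone sets in $\R^n$. We have $1 \le \kappa(n) \le 2$, the upper bound being given by any maximal packing. Lagarias and Pleasants \cite[Theorems 2.2 and 2.3]{LP02} established the following gap theorem for the Euclidean norm.

\begin{theorem}\label{LP}
Let $X$ be a Delone set in the Euclidean space $\R^n$ and let $T>0$.

(i) If $X$ is not an ideal crystal, then $M_X(T) \ge \frac 13 T$.

(ii) If $X$ is aperiodic, then $M_X(T) \ge \frac{\kappa(n)}{\kappa(n)+2}\, T$.
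\end{theorem}

Linear growth is thus the slowest one open to a non-crystal, and the sets which achieve it were proposed in \cite{LP03} as models of perfectly ordered quasicrystals. How slow this linear growth can be was left open in \cite{LP02}, in two respects.

First, the examples in Section 6 of \cite{LP02} show only that the constants in Theorem~\ref{LP} cannot be raised beyond $\frac 12$ and $\frac 12 \kappa(n)$, respectively. We close both gaps in Theorems~\ref{half} and~\ref{kappa}. The argument is short.

The second question, which is our main concern, is the behaviour for large $T$. Let $\varphi = \frac{1+\sqrt 5}{2}$. Lagarias and Pleasants gave, in every dimension and for every $\eps>0$, non-crystals with $M_X(T) < (\varphi+1+\eps)T$ for all large $T$. By analogy with the extremal property of the Fibonacci word found by Morse and Hedlund \cite{MH40}, they raised the possibility that the constant $\varphi+1 = 2.618\ldots$ is optimal \cite[Section 1]{LP02}. We prove that every Delone set which is not an ideal crystal satisfies
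\begin{equation}\label{main}
\limsup_{T \to +\infty} \, \frac{M_X(T)}{T} \ge \sqrt 2,
\end{equation}
and that no larger constant is valid in all dimensions. The sets which show this are obtained by colouring at random a chain of random lattices. They also yield multidimensional words whose recurrence quotient is smaller than that of any Sturmian word.

We state our results in Sections 2 and 3. Section 4 gathers a lemma on local periods and the facts on random lattices that we need. The lower bounds are proved in Section 5, the construction occupies Section 6, and words are treated in Section~7.

\section{Lower bounds valid for every radius}

Unless it is specified, the norm is arbitrary in all that follows. Our first result sharpens Theorem~\ref{LP} (i).

\begin{theorem}\label{half}
Let $X$ be a Delone set in $\R^n$ with covering radius $R$. If $X$ is not an ideal crystal, then
$$
M_X(T) \ge \max\{R,\, T-R\} \ge \frac T2, \quad \hbox{for every $T>0$}.
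$$
\end{theorem}

In other words, a single radius $T$ with $M_X(T)<T/2$ forces $X$ to be a crystal. The corresponding improvement of Theorem~\ref{LP} (ii) reads as follows.

\begin{theorem}\label{kappa}
Every aperiodic Delone set $X$ in $\R^n$ satisfies
$$
M_X(T) \ge \frac{\kappa(n)}{2}\, T, \quad \hbox{for every $T>0$}.
$$
\end{theorem}

For the Euclidean norm, the constants $\frac 12$ and $\frac 12 \kappa(n)$ are best possible in every dimension, by the examples at the beginning of Section 6 of \cite{LP02} and by Theorem 6.3 of that paper.

Theorem~\ref{half} also shows that $M_X(T)/T$ can be close to $\frac 12$ only when $T$ is close to $2R$, and that every non-crystal satisfies
\begin{equation}\label{liminf}
\liminf_{T \to +\infty} \, \frac{M_X(T)}{T} \ge 1.
\end{equation}
We check at the end of Section 7 that equality occurs in \eqref{liminf} in every Euclidean space.

\section{The least repetitivity constant and an application to words}

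\begin{definition}
The repetitivity constant of a Delone set $X$ is
$$
\lambda(X) = \limsup_{T \to +\infty} \, \frac{M_X(T)}{T}.
$$
\end{definition}

The results of \cite{LP02} place the infimum of $\lambda(X)$ over the non-crystals of a Euclidean space between $\frac 13$ and $\varphi+1$. We improve the lower end to \eqref{main}.

\begin{theorem}\label{lower}
If a Delone set $X$ in $\R^n$ is not an ideal crystal, then $\lambda(X) \ge \sqrt 2$.
\end{theorem}

Our main result is that this bound is best possible, even among aperiodic sets.

\begin{theorem}\label{upper}
For every $\eps>0$ there is an integer $n_0$ such that, for every $n \ge n_0$ and every norm on $\R^n$, there exists an aperiodic Delone set $X$ in $\R^n$ with
$$
\lambda(X) \le \sqrt 2 + \eps.
$$
\end{theorem}

\begin{corollary}\label{limit}
Let $\lambda_n$ be the infimum of $\lambda(X)$ over the Delone sets in the Euclidean space $\R^n$ which are not ideal crystals. Then
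$$
\inf_{n \ge 1} \lambda_n = \lim_{n \to +\infty} \lambda_n = \sqrt 2.
$$
In particular, $\lambda_n < \varphi+1$ for all large $n$. The same holds if the infimum defining $\lambda_n$ is restricted to aperiodic sets.
\end{corollary}

We stress that we do not determine $\lambda_n$ for any fixed $n$. The integer $n_0$ given by our proof is very large, and we do not know whether $\lambda_2$ or $\lambda_3$ is less than $\varphi+1$.

We now turn to words. An {\it $n$-dimensional word} is a map $\bw$ from $\Z^n$ to a finite alphabet. It is {\it fully periodic} if its periods span $\R^n$, and {\it aperiodic} if it has no non-zero period. A cube of side $k$ is a translate of $\{1, \ldots, k\}^n$ in $\Z^n$. The recurrence function $\cR(k,\bw)$ is the least integer $K$, if there is one, such that every cube of side $K$ contains a copy of every pattern which $\bw$ displays on a cube of side $k$. Otherwise it is infinite. The {\it recurrence quotient} of $\bw$ is
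$$
\rho(\bw) = \limsup_{k \to +\infty} \, \frac{\cR(k,\bw)}{k}.
$$
For $n=1$, the least recurrence quotient of a Sturmian word is $\varphi+2 = 3.618\ldots$, attained by the Fibonacci word \cite{MH40}, and Rauzy \cite{Rau83} conjectured that no aperiodic word does better. The analogous statement fails in large dimension.

\begin{theorem}\label{words}
Every $n$-dimensional word $\bw$ which is not fully periodic satisfies
$$
\rho(\bw) \ge 1+\sqrt 2 = 2.414\ldots
$$
For every $\eps>0$ and every sufficiently large $n$, there exists an aperiodic $n$-dimensional word $\bw$ over $\{0,1\}$ with $\rho(\bw) \le 1+\sqrt 2+\eps$.
\end{theorem}

\section{Auxiliary lemmas}

All our lower bounds come from one lemma, which says that a patch can occur a second time very close to itself only if the displacement is a period. Lagarias and Pleasants obtained this conclusion when $\|t\| < T - M_X(T)$; see Section 5 of \cite{LP02}. Related repulsion properties appear in \cite{Sol98,Lenz04}. In the form below, the length of $t$ and the repetitivity function are subject to two separate conditions, and are not added together.

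\begin{lemma}\label{period}
Let $X$ be a Delone set with covering radius $R$. Let $x$ and $x+t$ be points of $X$ with $x \sim_T x+t$. If there is a real number $S$ such that
$$
S > \min\Bigl\{ \|t\|, \ \frac{\|t\|}{2} + R \Bigr\} \quad \hbox{and} \quad M_X(S) < T,
$$
then $t$ is a period of $X$.
\end{lemma}

\begin{proof}
Let $y$ be in $X$. There is a point $z$ in $X$ such that $B(z,S)$ contains both $y$ and $y+t$. Indeed, we take $z=y$ if $S>\|t\|$, and otherwise we take $z$ within distance $R$ of $y+t/2$.

The closed ball of centre $x+z-y$ and radius $M_X(S)$ contains a point $z+s$ of $X$ with $z+s \sim_S z$. Thus $y+s$ is in $X$ and
$$
\|y+s-x\| \le M_X(S) < T.
$$
Since $x \sim_T x+t$, the point $y+s+t$ is in $X$. As it lies in $B(z+s,S)$ and $z+s \sim_S z$, the point $y+t$ is in $X$ as well. We have shown that $X+t \subset X$. Exchanging $x$ and $x+t$ gives $X-t \subset X$.
\end{proof}

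The rest of this section is about lattices, which are always of full rank. A {\it random lattice of covolume $V$} is one chosen according to the unique $\mathrm{SL}_n(\R)$-invariant probability measure on the set of lattices of covolume $V$ in $\R^n$. We use two known results. The first is the mean value formula of Siegel \cite{Sie45} and Rogers \cite{Rog55}.

\begin{theorem}\label{mean}
Let $1 \le k < n$ and let $E$ be a Borel subset of $(\R^n)^k$. For a random lattice $\La$ of covolume $V$, the expected number of $k$-tuples of linearly independent vectors of $\La$ which belong to $E$ is $\vol(E)/V^k$.
\end{theorem}

The second is a special case of a theorem of Ordentlich, Regev and Weiss \cite[Theorem 1.2]{ORW}.

\begin{theorem}\label{cover}
There are absolute positive constants $c_1,c_2,c_3$ with the following property. If $n$ is large enough and $\mathcal K$ is a convex body in $\R^n$ with $\vol(\mathcal K) \ge c_1 n^3 V$, then a random lattice $\La$ of covolume $V$ satisfies $\La + \mathcal K = \R^n$ with probability at least $1 - c_2 e^{-c_3 n}$.
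\end{theorem}

Let $\theta>1$ be a real number and $L$ a positive integer. We say that a lattice $\La$ is {\it good at scale $s$} if the following three conditions hold:

\begin{itemize}
\item[(G1)] every closed ball of radius $\theta s$ contains a point of $\La$;
\item[(G2)] every non-zero vector of $\La$ has norm greater than $s/\theta$;
\item[(G3)] every closed ball of radius $s/\theta$ contains at most $L$ points of $\La$.
\end{itemize}

What matters is that $L$ can be taken independent of the dimension. In coding theory, (G3) is called list decodability, and it is studied for Euclidean lattices by Zhang and Vatedka \cite{ZV}. We derive it by counting independent tuples, as Zyablov and Pinsker \cite{ZP} did for random linear codes.

\begin{lemma}\label{good}
For every $\theta>1$ there is an integer $L \ge 2$ such that, if
$$
\tfrac 12 \vol \oB(0,s) \le V \le \vol \oB(0,s),
$$
then a random lattice of covolume $V$ is good at scale $s$ with probability tending to $1$ as $n$ tends to infinity, uniformly in $s$, in $V$ and in the norm.
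\end{lemma}

\begin{proof}
We may assume that $s=1$. Since $\vol \oB(0,\theta) \ge \theta^n V$, Theorem~\ref{cover} shows that (G1) holds with probability tending to $1$. By Theorem~\ref{mean} with $k=1$, the probability that (G2) fails is at most $2\theta^{-n}$.

Put $\delta = \theta^{-1/2}-\theta^{-1}$ and fix a positive integer $k$ such that $\theta^{k/2} \ge 2(1+2/\delta)$. Assume that $n>k$. Let $E$ be the compact set of all $(v_1, \ldots, v_k)$ such that $0, v_1, \ldots, v_k$ lie in a common closed ball of radius $1/\theta$. The centre of such a ball is in $\oB(0,1)$, which can be covered by at most $(1+2/\delta)^n$ closed balls of radius $\delta$. Hence $E$ is covered by at most $(1+2/\delta)^n$ sets of the form $\oB(z,\theta^{-1/2})^k$, and
$$
\frac{\vol(E)}{V^k} \le \Bigl(1+\frac 2\delta\Bigr)^n \, 2^k \, \theta^{-kn/2} \le 2^{k-n}.
$$
By Theorem~\ref{mean}, with probability at least $1-2^{k-n}$, the set $E$ contains no $k$-tuple of linearly independent vectors of $\La$.

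Assume that this is the case and that (G2) holds. Consider the points of $\La$ in a closed ball of radius $1/\theta$. After a translation, one of them is the origin. They then span a subspace $W$ of dimension less than $k$. The balls of $W$ of radius $1/(2\theta)$ centred at these points are disjoint and contained in $\oB(0,5/(2\theta))$. Comparing volumes in $W$, we get (G3) with $L=5^k$.
\end{proof}

The next lemma gives an infinite chain of good lattices. Its proof uses the invariance of the random lattice under passage to a random sublattice; compare Section 2 of \cite{ORW}.

\begin{lemma}\label{chain}
Let $N$ be a positive integer, put $\theta = 2^{1/N}$, and let $L$ be given by Lemma~\ref{good}. If $n$ is sufficiently large in terms of $N$, then, for every norm on $\R^n$, there are lattices $\La_0 \supset \La_1 \supset \La_2 \supset \cdots$ such that, for every $i \ge 0$, the lattice $\La_i$ is good at scale $\theta^i$ and
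$$
\La_{i+N} = 2\La_i, \qquad [\La_i : \La_{i+1}] \ge 2^{\lfloor n/N \rfloor}.
$$
\end{lemma}

\begin{proof}
Let $\La_0$ be a random lattice of covolume $\vol \oB(0,1)$, and choose uniformly a basis $e_1, \ldots, e_n$ of the vector space $\La_0/2\La_0$ over $\Z/2\Z$. For $0 < i < N$, let $\La_i$ be the inverse image in $\La_0$ of the span of the vectors $e_h$ with $h > \lfloor in/N \rfloor$. Define the remaining lattices by $\La_{i+N}=2\La_i$. These lattices are nested and
$$
[\La_0 : \La_i] = 2^{\lfloor in/N \rfloor}, \quad i \ge 0.
$$
This gives the bound for $[\La_i : \La_{i+1}]$. It also shows that the covolume of $\La_i$ lies between $\frac 12 \vol \oB(0,\theta^i)$ and $\vol \oB(0,\theta^i)$.

The law of $\La_i$ is invariant under $\mathrm{SL}_n(\R)$, so $\La_i$ is a random lattice of that covolume. By Lemma~\ref{good}, if $n$ is large, then with positive probability $\La_i$ is good at scale $\theta^i$ for each of the $N$ indices $i=0, \ldots, N-1$. Since $\theta^N=2$, the same then holds for every $i \ge 0$.
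\end{proof}

\section{Proofs of Theorems~\ref{half}, \ref{kappa} and~\ref{lower}}

\noindent {\it Proof of Theorem~\ref{half}.}
We already know that $M_X(T) \ge R$. Assume that $M := M_X(T)$ is less than $T-R$, and let $\Sigma$ be a class of $\sim_T$. The closed balls of radius $M$ centred on $\Sigma$ form a locally finite covering of the connected space $\R^n$. Hence any two points of $\Sigma$ are joined by a finite sequence of points of $\Sigma$ whose steps have norm at most $2M$. Such a step $t$ satisfies
$$
\frac{\|t\|}{2} + R \le M+R < T,
$$
so it is a period of $X$, by Lemma~\ref{period} with $S=T$. Consequently, every vector in $\Sigma - \Sigma$ is a period. These vectors span $\R^n$, because $\Sigma$ has finite covering radius. Thus $X$ is an ideal crystal. \qed

\medskip

\noindent {\it Proof of Theorem~\ref{kappa}.}
As $\kappa(n) \le 2$, we may assume that $M_X(T)<T$. Let $\Sigma$ be a class of $\sim_T$. Since $X$ is aperiodic, Lemma~\ref{period} with $S=T$ shows that distinct points of $\Sigma$ are at distance at least $T$. Thus $\Sigma$ is a Delone set with packing radius at least $T/2$ and covering radius at most $M_X(T)$. The theorem follows from the definition of $\kappa(n)$. \qed

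\medskip

\noindent {\it Proof of Theorem~\ref{lower}.}
Let $R$ be the covering radius of $X$ and let $c$ be a positive real number such that $M_X(T) \le cT$ for all large $T$. We have to show that $c \ge \sqrt 2$.

There are arbitrarily large $T$ for which the relations $\sim_T$ and $\sim_{T+1}$ differ. Otherwise, for some large $T$, the relation $x \sim_T y$ would imply $x \sim_{T+h} y$ for every positive integer $h$, and so $y-x$ would be a period. As the classes of $\sim_T$ have finite covering radius, $X$ would be an ideal crystal.

Take such a large $T$, and points $x,y$ of $X$ with $x \sim_T y$ and $x \not\sim_{T+1} y$. Both properties are kept if we move $y$ within its class for $\sim_{T+1}$. We may therefore assume that $t := y-x$ satisfies
$$
\|t\| \le M_X(T+1) \le c(T+1).
$$
Since $x \not\sim_{T+1} y$, the vector $t$ is not a period. Lemma~\ref{period}, applied with $S = c(T+1)/2+R+1$, then gives
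$$
T \le M_X(S) \le c \Bigl( \frac{c(T+1)}{2} + R + 1 \Bigr).
$$
Letting $T$ tend to infinity, we get $c^2 \ge 2$. \qed

\section{Proof of Theorem~\ref{upper}}

It is convenient to work with colourings of a lattice.

\begin{definition}\label{defrep}
Let $\La$ be a lattice in $\R^n$ and $c>0$. A colouring $a : \La \to \{0,1\}$ is {\it $c$-repetitive} if, for every sufficiently large $T$ and all $p,z$ in $\R^n$, there is a vector $t$ in $\La$ such that $\|t-z\| \le cT$ and
$$
a(x+t)=a(x), \quad \hbox{for every $x$ in $\La \cap \oB(p,T)$}.
$$
It is {\it aperiodic} if it is invariant under no non-zero translation of $\La$.
\end{definition}

\begin{proposition}\label{colour}
Let $\eps>0$. If $n$ is sufficiently large in terms of $\eps$, then, for every norm on $\R^n$, some lattice in $\R^n$ has an aperiodic $(\sqrt 2+\eps)$-repetitive colouring.
\end{proposition}

The colouring is of Toeplitz type, in the sense of Jacobs and Keane \cite{JK}: every non-zero point has its colour repeated along a coset of some lattice of a chain. By (G3), all but $L$ points of a ball keep their colours under the translations of a comparatively fine lattice. The colours of the $L$ exceptional points have to be matched by chance, and there are exponentially many translations to try.

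Throughout this section, we fix an integer $D \ge 2$ and put
$$
N = 2D-1, \qquad \theta = 2^{1/N}.
$$
Then $\theta^{D+4} = \sqrt 2 \, \theta^{9/2}$, and we choose $D$ so large that
\begin{equation}\label{choice}
\theta^{D+4} \le \sqrt 2 + \eps.
\end{equation}
Let $L$ and $(\La_i)_{i \ge 0}$ be given by Lemma~\ref{chain}, and put $Q = 2^{\lfloor n/N \rfloor}$. Note that $D$, $N$, $\theta$ and $L$ depend only on $\eps$.

\medskip

\noindent {\it The random colouring.}

The {\it level} of a non-zero point $x$ of $\La_0$ is the largest integer $i$ such that $x$ is in $\La_i$. The {\it cell} of a point $x$ of level $i$ is the coset $x+\La_{i+D}$. All its points have level $i$, which we also call the level of the cell. The cells form a partition of $\La_0 \setminus \{0\}$, and there are finitely many of each level. Multiplication by $2$ maps the cells of level $i$ bijectively onto the cells of level $i+N$.

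Give the cells of levels $0, \ldots, N-1$ independent colours, uniformly distributed in $\{0,1\}$. Extend this to a colouring $a$ of $\La_0$ by the rules
$$
a(2x)=a(x), \qquad a(0)=0.
$$
Then $a$ is constant on every cell. Moreover, the colours of the cells whose levels belong to any given set of $N$ consecutive integers are independent and uniformly distributed.

With an integer $m \ge 0$ we always associate the integer $j = m+D-1$. Observe that
\begin{equation}\label{indices}
\La_{j+1} = \La_{m+D} \quad \hbox{and} \quad \La_{j+D} = \La_{m+N} = 2\La_m.
\end{equation}
The second identity is the reason for the choice $N=2D-1$, and hence for the value~$\sqrt 2$.

An {\it $m$-pattern} is a pair $(F,f)$, where $F$ is a non-empty set of at most $L$ points of $\La_m$, pairwise incongruent modulo $2\La_m$, and $f : F \to \{0,1\}$ is a map such that $f(y)=f(y')$ whenever $y$ and $y'$ lie in the same cell of level less than $j$. A vector $t$ {\it realizes} $(F,f)$ if $t$ is in $\La_j$ and
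$$
y+t \notin \La_{j+1} \quad \hbox{and} \quad a(y+t)=f(y), \quad \hbox{for every $y$ in $F$}.
$$

\begin{lemma}\label{single}
Let $m \ge 0$, let $(F,f)$ be an $m$-pattern and let $z$ be in $\R^n$. The probability that no vector in $\oB(z,\theta^{j+2})$ realizes $(F,f)$ is at most
$$
\exp\Bigl( - \frac{Q-L}{2^L L^2} \Bigr).
$$
\end{lemma}

\begin{proof}
By (G1) for $\La_{j+1}$, every coset of $\La_{j+1}$ in $\La_j$ meets $\oB(z,\theta^{j+2})$. Choose in this ball one representative of each coset. This gives at least $Q$ vectors. Discard those $t$ for which $F+t$ meets $\La_{j+1}$; there are at most $L$ of them. For each remaining $t$, there are at most $L^2$ representatives $t'$, including $t$, such that a point of $F+t$ is congruent to a point of $F+t'$ modulo $\La_{j+1}$. We can thus select greedily a set $\mathcal T$ of at least $(Q-L)/L^2$ remaining vectors such that the sets
$$
F+t+\La_{j+1}, \quad t \in \mathcal T,
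$$
are pairwise disjoint. This selection does not depend on the colouring.

Let $t$ be in $\mathcal T$. The points of $F+t$ have levels between $m$ and $j$. By the first identity in \eqref{indices}, their cells are contained in $F+t+\La_{j+1}$. Distinct elements of $\mathcal T$ therefore involve disjoint families of cells. As $j \le m+N-1$, the events ``$t$ realizes $(F,f)$'', for $t$ in $\mathcal T$, are independent.

We claim that each of them has probability at least $2^{-L}$. It is enough to check that no cell is required to take two different colours. Let $y$ and $y'$ be distinct points of $F$ such that $y+t$ and $y'+t$ lie in the same cell, of level $i$. Then $y-y'$ is in $\La_{i+D}$. Since $y-y'$ is not in $2\La_m$, the second identity in \eqref{indices} shows that $i<j$. Hence $t$ is in $\La_{i+1}$, so that $y$ and $y'$ also have level $i$ and lie in the same cell. By the definition of an $m$-pattern, $f(y)=f(y')$. This proves the claim.

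The probability that no element of $\mathcal T$ realizes $(F,f)$ is thus at most $(1-2^{-L})^{\# \mathcal T}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{all}
If $n$ is sufficiently large in terms of $D$, then the colouring $a$ can be chosen in such a way that, for every $m \ge 0$, every $m$-pattern is realized by some vector in every closed ball of radius $\theta^{j+3}$.
\end{lemma}

\begin{proof}
Assume first that $0 \le m < N$. By \eqref{indices}, the set $\La_m \setminus \La_{j+1}$ and the restriction of $a$ to it are invariant under the translations of $2\La_m$. Consequently, the set of vectors which realize $(F,f)$ is invariant under $2\La_m$, and it depends only on the set of pairs $(y \bmod 2\La_m, f(y))$, where $y$ runs through $F$. Since $\La_m/2\La_m$ has $2^n$ elements, there are at most $2^{(n+1)L}$ such sets of pairs.

Put $q = \lceil 1/(\theta-1) \rceil$. The lattice $q^{-1}\La_m$ consists of $(2q)^n$ classes modulo $2\La_m$. By Lemma~\ref{single}, the probability that there exist $m<N$, an $m$-pattern and a point $z$ in $q^{-1}\La_m$ such that no vector in $\oB(z,\theta^{j+2})$ realizes the pattern is at most
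$$
N \, 2^{(n+1)L} \, (2q)^n \exp\Bigl( - \frac{2^{\lfloor n/N \rfloor}-L}{2^L L^2} \Bigr).
$$
As $N$, $L$ and $q$ do not depend on $n$, this is less than $1$ when $n$ is large. Fix a colouring for which this event does not occur. By (G1) for $\La_m$, every point of $\R^n$ is within distance
$$
\theta^{m+1}/q \le (\theta-1)\theta^{j+2}
$$
of a point of $q^{-1}\La_m$. This proves the lemma for $m<N$.

Finally, multiplication by $2$ maps the $m$-patterns bijectively onto the $(m+N)$-patterns. Since $a(2x)=a(x)$, if $t$ realizes an $m$-pattern, then $2t$ realizes its image. As $\theta^N=2$, the lemma follows for every $m$ by induction.
\end{proof}

\noindent {\it Proof of Proposition~\ref{colour}.}
Let $a$ be the colouring of $\La_0$ given by Lemma~\ref{all}.

Let $u$ be a non-zero vector of $\La_0$ and let $m$ be its level. Then $u$ is not in $2\La_m$, and the origin lies in no cell. Hence $F=\{0,u\}$, with $f(0)=0$ and $f(u)=1$, is an $m$-pattern. Any vector $t$ which realizes it satisfies $a(t) \ne a(t+u)$. Thus $a$ is aperiodic.

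Now let $T \ge 1$ and let $p,z$ be in $\R^n$. Define the positive integer $m$ by
$$
\theta^{m-2} < T \le \theta^{m-1},
$$
and put $F = \La_m \cap \oB(p,T)$. By (G3), the set $F$ has at most $L$ elements. Their mutual distances are at most $2\theta^{m-1}$, while by (G2) the non-zero vectors of $2\La_m$ have norm greater than $2\theta^{m-1}$. So the points of $F$ are pairwise incongruent modulo $2\La_m$. Since $a$ is constant on cells, $F$ and the restriction of $a$ to $F$ form an $m$-pattern, unless $F$ is empty.

By Lemma~\ref{all}, or by (G1) if $F$ is empty, there is a vector $t$ in $\La_j$ such that $a(y+t)=a(y)$ for every $y$ in $F$ and
$$
\|t-z\| \le \theta^{j+3} = \theta^{m+D+2} < \theta^{D+4} \, T.
$$
Any other point $x$ of $\La_0 \cap \oB(p,T)$ has a level $i \le m-1$. Then $i+D \le j$, so $t$ is in $\La_{i+D}$ and $x+t$ lies in the cell of $x$. Hence $a(x+t)=a(x)$. In view of \eqref{choice}, the colouring $a$ is $(\sqrt 2+\eps)$-repetitive. \qed

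\medskip

\noindent {\it Completion of the proof of Theorem~\ref{upper}.}
Let $\La$ and $a$ be given by Proposition~\ref{colour}. Choose a vector $v$ of norm at most $1$ such that neither $v$ nor $2v$ is in $\La$, and put
$$
X = \La \cup \{ x+v : x \in \La, \ a(x)=1 \}.
$$
This is a Delone set, since it contains $\La$ and is contained in $\La \cup (\La+v)$.

Let $u$ be a period of $X$. Then $u$ and $2u$ are in $X$. If $u$ were in $\La+v$, then $2v$ would be in $\La \cup (\La+v)$, which we have excluded. So $u$ is in $\La$ and leaves $a$ invariant, whence $u=0$. Thus $X$ is aperiodic.

Let $T$ be large, let $p$ be in $X$ and let $z$ be in $\R^n$. There is a vector $t$ in $\La$ with $\|p+t-z\| \le (\sqrt 2+\eps)(T+1)$ which preserves the colours of the points of $\La \cap \oB(p,T+1)$. Then $p+t$ is in $X$ and $p+t \sim_T p$. Consequently,
$$
M_X(T) \le (\sqrt 2+\eps)(T+1)
$$
for all large $T$, and the theorem is proved. \qed

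\section{Multidimensional words}

\noindent {\it Proof of Theorem~\ref{words}.}
We use the supremum norm on $\R^n$.

Let $\bw$ be a word over $\{1, \ldots, b\}$ which is not fully periodic. Put $v = (\frac{1}{4b}, 0, \ldots, 0)$ and consider the Delone set
$$
X_{\bw} = \Z^n \cup \{ x + \bw(x) v : x \in \Z^n \}.
$$
If $u$ is a period of $X_{\bw}$, then $u$ is in $X_{\bw}$, so $4bu$ is in $\Z^n$ and is a period of $\bw$. Thus $X_{\bw}$ is not an ideal crystal.

Let $T>0$ and put $k = 2\lceil T \rceil+1$. For $x$ in $\Z^n$, the patches of radius $T$ of $X_{\bw}$ at $x$ and at $x+\bw(x)v$ are determined by the pattern of $\bw$ on the cube of side $k$ centred at $x$. Every cube of side $\cR(k,\bw)-k+1$ contains the centre of a copy of this pattern, and every closed ball of radius $(\cR(k,\bw)-k+1)/2$ contains such a cube. Therefore,
\begin{equation}\label{compare}
M_{X_{\bw}}(T) \le \frac{\cR(k,\bw)-k}{2} + 1.
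\end{equation}
This gives $\lambda(X_{\bw}) \le \rho(\bw)-1$, and the first assertion follows from Theorem~\ref{lower}.

For the second assertion, let $a$ be an aperiodic $(\sqrt 2+\eps/2)$-repetitive colouring of a lattice $\La$, as given by Proposition~\ref{colour}. If $A$ is an invertible linear map, then Definition~\ref{defrep} shows that the colouring $a \circ A^{-1}$ of $A\La$ is $c$-repetitive with
$$
c = \|A\| \, \|A^{-1}\| \, (\sqrt 2+\eps/2).
$$
There are maps $A$ arbitrarily close to the identity which send a basis of $\La$ to vectors with rational coordinates, and multiplying $A$ by a positive integer does not change $c$. Hence we may assume that $\La$ is contained in $\Z^n$ and that $a$ is $c$-repetitive with $c=\sqrt 2+\eps$.

Let $\bw$ be the word equal to $a$ on $\La$ and to $0$ elsewhere. The set where $\bw$ takes the value $1$ is a non-empty subset of $\La$. So every period of $\bw$ lies in $\La$ and leaves $a$ invariant, and $\bw$ is aperiodic.

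Let $k$ be large. Consider a cube of side $k$ with centre $p$, and a cube of side $k+\lceil ck \rceil$ with centre $p'$. Definition~\ref{defrep}, with $T=k/2$ and $z=p'-p$, gives a vector $t$ in $\La$ which preserves the letters of $\bw$ on the first cube and satisfies $\|p+t-p'\| \le ck/2$. The translate by $t$ of the first cube is then contained in the second one. Thus $\cR(k,\bw) \le k + \lceil ck \rceil$ and $\rho(\bw) \le 1+\sqrt 2+\eps$. \qed

\medskip

It remains to justify that \eqref{liminf} is sharp. Let $\bw$ be a two-sided Sturmian word whose slope has unbounded partial quotients, and let $(q_i)_{i \ge 0}$ be the denominators of the convergents to this slope. Morse and Hedlund \cite{MH40} proved that
$$
\cR(k,\bw) = q_{i+1}+q_i+k-1, \quad \hbox{for $q_i \le k < q_{i+1}$}.
$$
Let $i$ run through a sequence along which $q_i/q_{i+1}$ tends to $0$. Let $k$ be the largest odd integer less than $q_{i+1}$, and put $T=(k-1)/2$. Then \eqref{compare} gives $M_{X_{\bw}}(T) \le (1+o(1))T$. In the Euclidean space $\R^n$, the set $X = X_{\bw} \times \Z^{n-1}$ is not an ideal crystal and satisfies $M_X(T) \le M_{X_{\bw}}(T) + \sqrt n$. Hence equality holds in \eqref{liminf} for this set.

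\begin{thebibliography}{99}

\bibitem{JK}
K. Jacobs and M. Keane,
{\it $0$-$1$-sequences of Toeplitz type},
Z. Wahrscheinlichkeitstheorie verw. Geb. 13 (1969), 123--131.

\bibitem{LP02}
J. C. Lagarias and P. A. B. Pleasants,
{\it Local complexity of Delone sets and crystallinity},
Canad. Math. Bull. 45 (2002), 634--652. Our numbering follows arXiv:math/0105088.

\bibitem{LP03}
J. C. Lagarias and P. A. B. Pleasants,
{\it Repetitive Delone sets and quasicrystals},
Ergodic Theory Dynam. Systems 23 (2003), 831--867.

\bibitem{Lenz04}
D. Lenz,
{\it Aperiodic linearly repetitive Delone sets are densely repetitive},
Discrete Comput. Geom. 31 (2004), 323--326.

\bibitem{MH40}
M. Morse and G. A. Hedlund,
{\it Symbolic dynamics II. Sturmian trajectories},
Amer. J. Math. 62 (1940), 1--42.

\bibitem{ORW}
O. Ordentlich, O. Regev, and B. Weiss,
{\it New bounds on the density of lattice coverings},
J. Amer. Math. Soc. 35 (2022), 295--308.

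\bibitem{Rau83}
G. Rauzy,
{\it Suites \`a termes dans un alphabet fini},
S\'eminaire de Th\'eorie des Nombres de Bordeaux (1982--1983), Expos\'e 25.

\bibitem{Rog55}
C. A. Rogers,
{\it Mean values over the space of lattices},
Acta Math. 94 (1955), 249--287.

\bibitem{Sie45}
C. L. Siegel,
{\it A mean value theorem in geometry of numbers},
Ann. of Math. (2) 46 (1945), 340--347.

\bibitem{Sol98}
B. Solomyak,
{\it Nonperiodicity implies unique composition for self-similar translationally finite tilings},
Discrete Comput. Geom. 20 (1998), 265--279.

\bibitem{ZV}
Y. Zhang and S. Vatedka,
{\it List decoding random Euclidean codes and infinite constellations},
arXiv:1901.03790.

\bibitem{ZP}
V. V. Zyablov and M. S. Pinsker,
{\it List concatenated decoding},
Problemy Peredachi Informatsii 17 (1981), no. 4, 29--33.

\end{thebibliography}

\end{document}
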